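# Stability of the Many-Body Spectral Gap and the Spectral Flow in a Weak Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting spin and fermion systems on $\mathbb Z^d$ with a conserved charge and prove that the bulk gap survives every sufficiently weak magnetic field, constant or not, in two situations. In the first, the ground state is invertible and its gap is stable under ordinary local perturbations. In the second, the Hamiltonian is frustration-free with local topological order and a uniform local gap. We also construct the spectral flow along the field. This extends the gap stability theorems of Avron–Simon and Nenciu for one particle, and of Marcelli, Miyao, Monaco, Teufel and Wesle for weakly interacting fermions, to strongly interacting systems.

## 1 Introduction and Main Results

### 1.1 Introduction

In 1933 Peierls described a magnetic field in a crystal by attaching phases to the hopping amplitudes of the electrons [24]. The vector potential of a constant field grows linearly, so these phases are not small, however weak the field is. It is nevertheless true that spectral gaps of the one-particle Hamiltonian stay open. This was shown by Avron and Simon [2] and by Nenciu [22]. The gauge-covariant perturbation theory of Cornean and Nenciu [8, 23], also known as the phase approximation, later turned this observation into a general method.

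For interacting systems, the stability of the gap above the ground state is the basis of the notion of a gapped phase. It was proved for topologically ordered commuting Hamiltonians by Bravyi, Hastings and Michalakis [5, 6], for frustration-free Hamiltonians by Michalakis and Zwolak [18] and by Nachtergaele, Sims and Young [21], and for free fermions in [9, 12]. All these theorems require every local term of the perturbation to be small. A constant magnetic field violates this condition in every gauge. The obstruction is not merely technical. In a Chern insulator the density changes with the field, and hence the ground states at different fields are not related by a charge-conserving evolution with bounded local generator [7, 17].

The closest earlier result is that of Marcelli, Miyao, Monaco, Teufel and Wesle [17], who treat weakly interacting fermions in a constant field. They apply one-particle perturbation theory in the field and then perturb in the interaction. This route needs a solvable reference model for each value of the field, and it does not give a spectral flow in the field. Teufel, Wesle and Wessel [26] formulate the expectation that such a flow exists with a linearly growing generator. They construct the dynamics of generators of this kind, assuming a linear light cone.

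Here we ask whether the ground state gap of a strongly interacting system survives a weak magnetic field. A gap alone is not sufficient, see Remark 1.4(d). We show that, for invertible ground states, stability under ordinary perturbations is sufficient. We also give a positive answer for frustration-free models with topological order, which may have anyons. In both cases all hypotheses concern the system without the additional field, and we obtain the expected spectral flow.

### 1.2 Quantum lattice systems

We equip $\mathbb Z^d$ with the maximum norm and write $\langle x\rangle=1+|x|$. A *cube* is a set $\Lambda_r(x)=\{y:|y-x|\le r\}$ with $r\in\mathbb N_0$. Each site carries a finite spin, finitely many fermionic modes, or both. We denote the quasi-local algebra by $\mathcal A$, the algebra of a set $X$ by $\mathcal A_X$, and the local algebra by $\mathcal A_{\rm loc}$. The words *even* and *homogeneous* refer to fermion parity. Let $\mathbb E_X$ be the trace-preserving conditional expectation onto $\mathcal A_X$ [1].

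Fix $\theta\in(0,1)$. For $\lambda>0$ we define
$$\|O\|_{x,\lambda}=\|O\|+\sup_{r\in\mathbb N_0}e^{\lambda r^\theta}\|O-\mathbb E_{\Lambda_r(x)}O\|,$$
and we let $\mathcal D$ be the set of $O$ for which all these norms are finite.

An *interaction* is a family $\Phi=(\Phi_x)_{x\in\mathbb Z^d}$ of even self-adjoint operators with $\|\Phi\|_\lambda:=\sup_x\|\Phi_x\|_{x,\lambda}<\infty$ for all $\lambda$. This includes exponentially decaying interactions. A set of interactions is *bounded* if each norm $\|\cdot\|_\lambda$ is bounded on it. We write $\Phi_\Lambda=\sum_{x\in\Lambda}\Phi_x$ and $\delta_\Phi(O)=\sum_x[\Phi_x,O]$.

A state $\omega$ is a *$\gamma$-gapped ground state* of $\Phi$ if
$$\omega(O^*\delta_\Phi(O))\ge\gamma\big(\omega(O^*O)-|\omega(O)|^2\big),\qquad O\in\mathcal A_{\rm loc}.\tag{1.1}$$
Equivalently, the GNS Hamiltonian $H$ and the GNS vector $\Omega$ satisfy $H\ge\gamma(1-|\Omega\rangle\langle\Omega|)$. We identify $\mathcal A$ with its faithful GNS representation.

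### 1.3 Magnetic fields

The charge at $x$ is an even self-adjoint operator $q_x\in\mathcal A_{\{x\}}$ with integer spectrum, bounded uniformly in $x$. For $\chi:\mathbb Z^d\to\mathbb R$, let $R_\chi$ be the gauge automorphism given by conjugation with $\exp(i\sum_y\chi(y)q_y)$. An operator, interaction or state is *neutral* if it is invariant under $R_t$ for all constants $t$.

A *vector potential* is an antisymmetric function $a:\mathbb Z^d\times\mathbb Z^d\to\mathbb R$. Its flux through a triangle is $da(x,y,z)=a(x,y)+a(y,z)+a(z,x)$. The *field strength* $\|da\|$ is the least number with
$$|da(x,y,z)|\le\|da\|\,|x-y|\,|x-z|\qquad\text{for all }x,y,z.\tag{1.2}$$
If $a(x,y)$ is the integral of a one-form $A$ over the segment $[x,y]$, then $\|da\|\le C_d\|dA\|_\infty$ by Stokes' theorem.

The Peierls substitution for a neutral interaction is
$$\Phi^a_x=g_x^a(\Phi_x),\qquad g^a_x:=R_{a(x,\cdot)}.$$
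For instance, a term $c_x^*c_y$ in $\Phi_x$ becomes $e^{-ia(x,y)}c_x^*c_y$.

### 1.4 Assumptions

The first assumption is in force throughout.

**Assumption 1.1.** The interaction $h$ is neutral, and $\omega$ is an even, neutral, $\gamma_0$-gapped ground state of $h$ with $\gamma_0>0$. Its GNS Hamiltonian is $H$.

The next two assumptions describe the two classes that we treat. For invertible states we refer to [3, 13], and for local topological order to [18, 21].

**Assumption 1.2.**

(a) The state $\omega$ is invertible. That is, there are an even state $\omega'$ of a second lattice system and an automorphism $\alpha$ of the stacked system such that $(\omega\otimes\omega')\circ\alpha$ is a pure product state. Here $\alpha$ is generated in unit time by a bounded time-dependent interaction, which need not be neutral.

(b) For every neutral interaction $v$ there is $\kappa_0>0$ such that the bottom of the spectrum of $H+\kappa v_\Lambda$ is an isolated simple eigenvalue for all $|\kappa|\le\kappa_0$ and all cubes $\Lambda$.

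**Assumption 1.3.**

(a) We have $h_x\ge0$ and $\omega(h_x)=0$ for all $x$.

(b) We have $\operatorname{spec}h_\Lambda\subset\{0\}\cup[\gamma_0,\infty)$ for all cubes $\Lambda$.

(c) Let $P_r$ be the projection onto $\ker h_{\Lambda_r(x)}$. There are $C,\mu>0$ such that, for all $x$, $r$ and $O\in\mathcal A_{\Lambda_r(x)}$,
$$\|P_{2r}OP_{2r}-\omega(O)P_{2r}\|\le Ce^{-\mu r^\theta}\|O\|.$$

### 1.5 Main results

Our first result says that, in an invertible phase, ordinary stability implies magnetic stability.

**Theorem 1.** *Let Assumptions 1.1 and 1.2 hold, let $0<\gamma<\gamma_0$, and let $v$ be a neutral interaction. There are $\varepsilon_0,C>0$ such that, whenever*
$$\|da\|+|\kappa|\le\varepsilon\le\varepsilon_0,\tag{1.3}$$
*the interaction $(h+\kappa v)^a$ has a $\gamma$-gapped ground state $\omega_{a,\kappa}$. For all $x\in\mathbb Z^d$ and $O\in\mathcal D$ it satisfies*
$$|\omega_{a,\kappa}(g_x^a(O))-\omega(O)|\le C\varepsilon\|O\|_{x,1}.\tag{1.4}$$
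*The constants are uniform for $v$ in a bounded set.*

Our second result does not require invertibility.

**Theorem 2.** *The conclusions of Theorem 1 also hold under Assumptions 1.1 and 1.3.*

The third result describes how the ground state moves as the field is switched on. The condition $a(0,\cdot)=0$ in it can always be arranged by a gauge transformation.

**Theorem 3.** *In the situation of Theorem 1 or 2, let $a(0,\cdot)=0$. For $s\in[0,1]$ let $\tau^s$ be the dynamics of $h^s:=(h+s\kappa v)^{sa}$, and set*
$$K_x(s)=-\int_{\mathbb R}\tilde w(t)\,\tau^s_t(\partial_sh_x^s)\,dt$$
*with the function $\tilde w$ of Section 2.3. Then $\|K_x(s)\|_{x,\lambda}\le C_\lambda\varepsilon\langle x\rangle$, and $K$ generates a cocycle $\beta_{s,s'}$ of automorphisms. Each state $\omega_s=\omega\circ\beta_{0,s}$ is a $\gamma$-gapped ground state of $h^s$, one can take $\omega_{a,\kappa}=\omega_1$, and*
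$$\frac{d}{ds}\omega_s(O)=i\sum_x\omega_s([K_x(s),O]),\qquad O\in\mathcal A_{\rm loc}.\tag{1.5}$$

**Remarks 1.4.**

(a) The field need not be constant, periodic, decaying or slowly varying, and $h$ need not be translation invariant. Since $(h^{a_0})^a=h^{a_0+a}$, the interaction $h$ may already contain a field of any strength.

(b) Theorem 1 assumes neither weak interactions nor frustration-freeness, and Assumption 1.2(b) contains no quantitative bound on the perturbed gap. As $\gamma<\gamma_0$ is arbitrary, the gap is lower semicontinuous in the field. Gapped free fermions with any Chern number satisfy the hypotheses, see Remark 4.2. The persistence of the gap for weakly interacting fermions [17] is therefore a special case.

(c) Assumption 1.3(b) holds for all frustration-free commuting projector models. It is stronger than the polynomial lower bound on local gaps that suffices without a field [18, 21]. We do not settle the case of a stable, non-invertible ground state outside the class of Theorem 2.

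(d) Assumption 1.1 alone is insufficient. On $\mathbb Z^2$, give each plaquette $x$ its own ring of four fermionic modes, with unit hopping operator $t_x$ and particle number $\nu_x$. Add an uncharged qubit with projection $\sigma_x$, and consider
$$\sum_{\text{edges }xy}(\sigma_x-\sigma_y)^2+\sum_x\big[(1-\sigma_x)\nu_x+\sigma_x(t_x+2)\big],$$
where each hopping term is assigned to one of its endpoints. The vacuum with $\sigma\equiv0$ is a $1$-gapped product ground state. For a small flux $b\neq0$ per plaquette, the lowest eigenvalue of $t_x+2$ becomes $2-2\cos(b/4)-2|\sin(b/4)|<0$. If all $\sigma_x$ have expectation at most $1/2$, the energy can therefore be lowered by modifying the state in a large square. Hence no ground state satisfies (1.4).

### 1.6 Organization of the paper and strategy of proof

Section 2 collects locality estimates. In Section 3 we introduce three local operator inequalities, which we call local stability, state the intermediate results, and deduce Theorems 1–3 from them. Section 4 derives local stability from each of Assumptions 1.2 and 1.3.

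Section 5 contains a many-body phase approximation. In the gauge centered at a point $z$, the field perturbs the term at $x$ by $O(\varepsilon\langle x-z\rangle)$. Quasi-adiabatic continuation [4, 10] in this gauge gives an automorphism $T_z$. It is close to a gauge transformation only near $z$, but it relates the two ground states exactly.

In Section 6 we transport the local inequalities with $T_z$ and average over $z$. Because every $T_z$ leads to the same ground state, all errors annihilate that state. They are thus proportional to the density of excitations and not to the volume. The gap then follows from a version of Knabe's argument [15] and a continuity argument as in [5, 18].

Constants $C$ may depend on the unperturbed system, on $\gamma$, on the norm indices and on bounds for the norms of $v$. They never depend on $a$, $\kappa$, $\varepsilon$, or on lattice points. Dependence on a length $\ell$ is indicated.

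## 2 Preliminaries

### 2.1 Local norms

Given $x$, we decompose $O=\sum_{r\ge0}O_r$ into the shells $O_0=\mathbb E_{\{x\}}O$ and $O_r=(\mathbb E_{\Lambda_r(x)}-\mathbb E_{\Lambda_{r-1}(x)})O$. We have
$$\|O_r\|\le Ce^{-\lambda r^\theta}\|O\|_{x,\lambda},\qquad \|O'\|_{x,\lambda}\le3e^{\lambda r^\theta}\|O'\|\quad\text{for }O'\in\mathcal A_{\Lambda_r(x)}.\tag{2.1}$$
Since $\|O-\mathbb E_XO\|\le2\|O-O'\|$ for all $O'\in\mathcal A_X$, and since $r\mapsto r^\theta$ is subadditive,
$$\|OO'\|_{x,\lambda}\le2\|O\|_{x,\lambda}\|O'\|_{x,\lambda},\qquad\|O\|_{y,\lambda}\le3e^{\lambda|x-y|^\theta}\|O\|_{x,\lambda}.\tag{2.2}$$

If $O$ is even, then
$$\|[O,O']\|_{y,\lambda}\le Ce^{-\lambda|x-y|^\theta}\|O\|_{x,4\lambda}\|O'\|_{y,4\lambda}.\tag{2.3}$$
Indeed, decompose $O$ around $x$ and $O'$ around $y$. The commutator $[O_r,O'_{r'}]$ vanishes unless $r+r'\ge|x-y|$, and in that case it is supported in $\Lambda_{2r+r'}(y)$. Summing (2.1) gives (2.3).

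Gauge automorphisms commute with $\mathbb E_X$ and hence preserve all norms. If $|\chi(y)|\le M|y-x|$, then $\|\partial_sR_{s\chi}(O_r)\|\le CM(1+r)^{d+1}\|O_r\|$, and therefore
$$\|\partial_sR_{s\chi}(O)\|_{x,\lambda}\le CM\|O\|_{x,2\lambda}.\tag{2.4}$$

### 2.2 Dynamics

We use the following standard consequences of Lieb–Robinson bounds for spins and fermions [19, 20]. Let $\Phi_x(t)$ be even, self-adjoint and norm continuous in $t$, with $\sup_t\|\Phi(t)\|_\lambda<\infty$ for some $\lambda>0$. For finite $Y$, let $i\partial_tU(t,t')=\Phi_Y(t)U(t,t')$ with $U(t',t')=1$. We call $O\mapsto U(t,t')OU(t,t')^*$ the flow truncated to $Y$.

* As $Y\uparrow\mathbb Z^d$, the truncated flows converge strongly to automorphisms $\alpha_{t,t'}$.
* If $\Phi$ does not depend on time, then $\tau_t=\alpha_{0,t}$ has generator $i\delta_\Phi$ with core $\mathcal A_{\rm loc}$. For a state that vanishes on $\delta_\Phi(\mathcal A_{\rm loc})$, the operator $O\Omega\mapsto\delta_\Phi(O)\Omega$ is essentially self-adjoint on $\mathcal A_{\rm loc}\Omega$.
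* Let $\Phi(t)$ stay in a bounded set of interactions and let $|t-t'|\le1$. For all $\mu>0$ and homogeneous contractions $O\in\mathcal A_{\{x\}}$, $O'\in\mathcal A_{\Lambda_r(x)^c}$, the graded commutator satisfies
$$\|[\alpha_{t,t'}(O),O']_\pm\|\le C_\mu e^{-\mu r^\theta}.\tag{2.5}$$

For long times we need a linear light cone. Such bounds are known for power-law interactions [16, 25]. The form below is proved in Appendix A.

**Lemma 2.1.** *If $\Phi(t)$ stays in a bounded set of interactions, then for every $\lambda>0$*
$$\|\alpha_{t,t'}(O)\|_{x,\lambda}\le Ce^{C|t-t'|^\theta}\|O\|_{x,2\lambda}.$$

If $\tau$ and $\tau'$ are the dynamics of interactions $\Phi$ and $\Phi'$, and $O\in\mathcal D$, then
$$\tau_t'(O)-\tau_t(O)=i\int_0^t\sum_y\tau'_{t'}\big([\Phi_y'-\Phi_y,\tau_{t-t'}(O)]\big)\,dt'.\tag{2.6}$$
The sum converges absolutely by (2.3) and Lemma 2.1. In particular, within a bounded set, termwise norm convergence of interactions implies strong convergence of their dynamics.

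The next lemma is a quantitative version, for small generators, of the existence theorem in [26].

**Lemma 2.2.** *Let $K_x(s)=\varepsilon\langle x-z\rangle\Phi_x(s)$ for $s\in[0,1]$, where $\Phi(s)$ is termwise norm continuous and stays in a bounded set. Given $\lambda,\eta>0$, there are $\varepsilon_0,C>0$ such that for $\varepsilon\le\varepsilon_0$ the truncated flows of $K$ converge strongly to automorphisms $\beta_{s,s'}$. The convergence is uniform in $\Phi$, and for all $y$*
$$\|\beta_{s,s'}(O)-O\|_{y,\lambda}\le C\varepsilon\,e^{\eta|y-z|^\theta}\|O\|_{y,16\lambda}.\tag{2.7}$$

*Proof.* Let $\beta^r$ be the flow truncated to $\Lambda_r(y)$, and let $\beta^{-1}$ stand for the identity. The generator of $\beta^r$ is $J_r=\varepsilon(\langle y-z\rangle+r)$ times a member of a bounded set. After rescaling time, Lemma 2.1 gives, for each $\lambda'$,
$$\|\beta^r(O)\|_{y,\lambda'}\le Ce^{CJ_r^\theta}\|O\|_{y,2\lambda'}.\tag{2.8}$$
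Together with (2.3), this yields
$$\|[K_x,\beta^{r-1}(O)]\|_{y,2\lambda}\le C\varepsilon\langle x-z\rangle e^{CJ_r^\theta-2\lambda|x-y|^\theta}\|O\|_{y,16\lambda}.\tag{2.9}$$
For finite $Y\supset\Lambda_{r-1}(y)$, Duhamel's formula reads
$$\beta^Y_{s,s'}(O)-\beta_{s,s'}^{r-1}(O)=-i\int_{s'}^s\sum_{x\in Y,\ |x-y|\ge r}\beta^Y_{s,t}\big([K_x(t),\beta_{t,s'}^{r-1}(O)]\big)\,dt.$$
Note that $J_r^\theta\le\varepsilon^\theta(\langle y-z\rangle^\theta+r^\theta)$. For small $\varepsilon$, (2.9) therefore shows that the right side tends to zero in operator norm as $r\to\infty$, uniformly in $Y$. This holds for both orders of $s$ and $s'$, so the limits are automorphisms.

Now take $Y=\Lambda_r(y)$ and apply (2.8) to the outer flow. For small $\varepsilon$ we obtain
$$\|\beta^r(O)-\beta^{r-1}(O)\|_{y,\lambda}\le C\varepsilon\langle y-z\rangle(1+r)^d\,e^{\frac\eta2|y-z|^\theta-\lambda r^\theta}\|O\|_{y,16\lambda}.$$
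Summation over $r\ge0$ proves (2.7). ∎

### 2.3 Filters and null operators

From now on $\gamma\in(0,\gamma_0)$ is fixed. We choose a real even function $w$ with $\int w=1$ whose Fourier transform is supported in $[-\gamma/2,\gamma/2]$, and which satisfies $|w(t)|\le Ce^{-|t|^{\theta'}}$ for some $\theta'\in(\theta,1)$; see [4]. Let $\tilde w(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w$. For the dynamics $\tau$ of an interaction $\Phi$, put
$$\mathcal F(O)=\int w(t)\tau_t(O)\,dt,\qquad\mathcal I(O)=\int\tilde w(t)\tau_t(O)\,dt.$$
Lemma 2.1 and an integration by parts give
$$\|\mathcal F(O)\|_{x,\lambda}+\|\mathcal I(O)\|_{x,\lambda}\le C\|O\|_{x,2\lambda},\qquad\mathcal F(O)-O=\mathcal I(i\delta_\Phi(O)).\tag{2.10}$$
In any $\gamma/2$-gapped ground state of $\Phi$, the spectral theorem gives
$$\mathcal F(O)\Omega=\omega(O)\Omega,\qquad\mathcal I(O)\Omega=iH^{-1}(O-\omega(O))\Omega.\tag{2.11}$$

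An operator $W$ is *null* if it is even and self-adjoint and $W\Omega=0$. For an interaction $m$ with null terms we write $\Sigma m=\sum_xm_x$. Since $m_xO\Omega=[m_x,O]\Omega$, this sum converges absolutely on $\mathcal D\Omega$. By (2.1) and (2.3), form inequalities between such sums extend from $\mathcal A_{\rm loc}\Omega$ to $\mathcal D\Omega$.

Following [11, 14], we use the dynamics of $h$ to define
$$k_x=\mathcal F(h_x)-\omega(h_x).$$
This is a neutral null interaction. As $\tau_t$ commutes with $\delta_h$, we have $\sum_x[k_x,O]=\int w(t)\,\tau_t\delta_h\tau_{-t}(O)\,dt=\delta_h(O)$. Hence
$$\Sigma k=H\quad\text{on }\mathcal A_{\rm loc}\Omega.\tag{2.12}$$

## 3 Local Stability and the Proof of the Main Results

### 3.1 Local stability

For a cube $\Lambda$, let $d_\Lambda(y)=\max\{\operatorname{dist}(y,\Lambda),\operatorname{dist}(y,\Lambda^c)\}$. This function is $1$-Lipschitz, and for $\ell\ge1$
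$$\sum_ye^{-\mu d_{\Lambda_\ell(z)}(y)^\theta}=\sum_ze^{-\mu d_{\Lambda_\ell(z)}(y)^\theta}\le C_\mu\ell^{d-1}.\tag{3.1}$$
For an interaction $f$ we define the boundary term $\partial_\mu f_\Lambda=\sum_ye^{-\mu d_\Lambda(y)^\theta}f_y$.

**Definition 3.1.** The pair $(h,\omega)$ is *locally stable at level $\gamma$* if there are a neutral null interaction $f$ with $f_x\ge0$ and constants $c,\gamma_1>0$ with $c\gamma_1>\gamma$ such that the following holds. For every $\lambda>0$ there are $C,\mu>0$ with
$$W\le C\|W\|_{x,\lambda}\sum_ye^{-\mu|x-y|^\theta}f_y\tag{L1}$$
for all $x$ and all null $W$ with $\|W\|_{x,\lambda}<\infty$. Moreover, there are $C,\mu>0$ such that for all cubes $\Lambda$
$$f_\Lambda^2\ge\gamma_1f_\Lambda-C\partial_\mu f_\Lambda,\tag{L2}$$
$$k_\Lambda\ge cf_\Lambda-C\partial_\mu f_\Lambda.\tag{L3}$$

**Proposition 3.2.** *Under Assumption 1.2 or Assumption 1.3, the pair $(h,\omega)$ is locally stable at every level $\gamma<\gamma_0$.*

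### 3.2 Change of the base point

Assume (1.3) and let $h^s=(h+s\kappa v)^{sa}$. The function $a(x,\cdot)-a(z,\cdot)$ differs from $da(x,\cdot,z)$ by a constant. By neutrality, the interaction in the gauge centered at $z$ is therefore
$$h_x^{s,z}:=(g_z^{sa})^{-1}(h^s_x)=R_{s\,da(x,\cdot,z)}(h_x+s\kappa v_x).\tag{3.2}$$
These interactions form a bounded set, and (1.2) and (2.4) give
$$\|\partial_sh^{s,z}_x\|_{x,\lambda}\le C\varepsilon\langle x-z\rangle.\tag{3.3}$$
Let $\mathcal F^{s,z}$ and $\mathcal I^{s,z}$ be the filters of $h^{s,z}$, and put $K^z_x(s)=-\mathcal I^{s,z}(\partial_sh_x^{s,z})$. By (2.10), $K^z_x$ also obeys (3.3), and by (2.6) it is norm continuous in $s$. Lemma 2.2 provides its flow $\beta^z$, and we define
$$T_z=g_z^{sa}\circ\beta^z_{s,0}.$$

### 3.3 Fields of finite support

We say that $(a,v)$ has *finite support* if only finitely many $a(x,y)$ and $v_x$ are nonzero. In this case
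$$H_s=H+\sum_x(h^s_x-h_x)$$
is a bounded perturbation of $H$ on the GNS space of $\omega$. The difference $\operatorname{gap}(s)$ of its two lowest min-max values is continuous in $s$. When it is positive, we denote the lowest eigenvalue by $E_s$, a normalized eigenvector by $\Omega_s$, and the corresponding state by $\omega_s$. We let $k^s$ be the interaction obtained from $(h^s,\omega_s)$ as in Section 2.3.

The next two statements concern a fixed $s\in[0,1]$ with
$$\operatorname{gap}(s')\ge\gamma/2\qquad\text{for all }s'\in[0,s].\tag{3.4}$$
Their constants do not depend on the support. We abbreviate $g_x=g_x^{sa}$.

**Proposition 3.3 (Phase approximation).** *Let $\eta>0$. If $\varepsilon$ is small enough, $(a,v)$ has finite support and (3.4) holds, then $\Omega_s$ is cyclic and $\omega_s\circ T_z=\omega$ for every $z$. Moreover:*

*(a) $\|T_z^{-1}(O)\|_{z,1/16}\le C\|O\|_{z,1}$ and $|\omega_s(g_z(O))-\omega(O)|\le C\varepsilon\|O\|_{z,1}$.*

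*(b) If $O$ is neutral, then $\|T_z(O)-g_y(O)\|_{y,4}\le C\varepsilon e^{\eta|y-z|^\theta}\|O\|_{y,64}$.*

*(c) $\|k_x^s-g_x(k_x)\|_{x,1}\le C\varepsilon$.*

**Theorem 3.4 (A priori bound on the gap).** *Let $(h,\omega)$ be locally stable at level $\gamma$. If $\varepsilon$ is small enough, $(a,v)$ has finite support and (3.4) holds, then $\operatorname{gap}(s)\ge\gamma$.*

### 3.4 Proof of Theorems 1, 2 and 3

*Step 1: Finite support.* By Proposition 3.2, Theorem 3.4 applies. We have $\operatorname{gap}(0)>\gamma$. If $\operatorname{gap}\ge\gamma$ on $[0,s_*]$, then (3.4) holds slightly beyond $s_*$ by continuity, and Theorem 3.4 gives $\operatorname{gap}\ge\gamma$ there as well. Hence $\operatorname{gap}\ge\gamma$ on $[0,1]$. Thus $\omega_s$ satisfies (1.1) for $h^s$, and Proposition 3.3(a) gives (1.4).

*Step 2: Gauge fixing.* For general $a$, put $\tilde a(x,y)=da(0,x,y)$. Then $d\tilde a=da$ and $\tilde a(0,\cdot)=0$, and $g^a_x=g^a_0\circ g_x^{\tilde a}\circ R_{-a(0,x)}$. Since $h$, $v$ and $\omega$ are neutral, it suffices to treat $\tilde a$. We may therefore assume $a(0,\cdot)=0$. Then $h^{s,0}=h^s$, $K^0=K$ and $T_0=\beta_{s,0}$, where $\beta:=\beta^0$.

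*Step 3: Cutoff.* Let $\pi_n(x)$ be obtained from $x$ by truncating each coordinate at $\pm(2n-|x|)_+$. The map $\pi_n$ is $1$-Lipschitz, equals the identity on $\Lambda_n(0)$, and vanishes outside $\Lambda_{2n}(0)$. Hence $a_n(x,y)=a(\pi_nx,\pi_ny)$ has finite support and $\|da_n\|\le\|da\|$. We also restrict $v$ to $\Lambda_n(0)$, and we mark the resulting objects with $(n)$.

For each $x$, the shell decomposition shows that $h_x^{s,(n)}\to h_x^s$ and $\partial_sh_x^{s,(n)}\to\partial_sh_x^s$ in norm. By (2.6) it follows that $K_x^{(n)}(s)\to K_x(s)$. Thus every truncated flow converges as $n\to\infty$, and the uniformity in Lemma 2.2 implies that $\beta^{(n)}\to\beta$ strongly. Consequently,
$$\omega_s^{(n)}=\omega\circ\beta^{(n)}_{0,s}\longrightarrow\omega\circ\beta_{0,s}$$
in the weak-$*$ sense. For local $O$ we also have $\delta_{h^{s,(n)}}(O)\to\delta_{h^s}(O)$ and $g_x^{a_n}(O)\to g_x^a(O)$ in norm. So (1.1) and (1.4) pass to the limit.

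Finally, the truncated flows satisfy $\partial_s\beta^Y_{0,s}(O)=\beta^Y_{0,s}(i[K_Y(s),O])$. We integrate this identity and let $Y\uparrow\mathbb Z^d$, using (2.3). This gives (1.5). ∎

## 4 Proof of Proposition 3.2

### 4.1 Frustration-free Hamiltonians

Let Assumption 1.3 hold. We take $f=h$, $c=1$ and $\gamma_1=\gamma_0$. Then (L2) holds without the boundary term.

*Proof of (L1).* Let $W$ be null with $\|W\|_{x,\lambda}\le1$. We apply Assumption 1.3(c) to $O=\mathbb E_{\Lambda_r(x)}(W^2)$. As $\omega(W^2)=0$, this gives
$$\|WP_{2r}\|^2\le2\|W^2-O\|+Ce^{-\mu r^\theta}.$$
The projections $P_r$ decrease, so $\|WP_r\|\le Ce^{-4\nu r^\theta}$ for some $\nu>0$.

Let $Q_r=P_{r-1}-P_r$, with $P_{-1}=1$. Then $W=\sum_{r,r'\ge0}Q_rWQ_{r'}$ and $\|Q_rWQ_{r'}\|\le Ce^{-2\nu(r^\theta+r'^\theta)}$. By Cauchy–Schwarz and $Q_r\le1-P_r\le\gamma_0^{-1}h_{\Lambda_r(x)}$,
$$W\le C\sum_re^{-2\nu r^\theta}Q_r\le C\sum_ye^{-\nu|x-y|^\theta}h_y.$$

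*Proof of (L3).* In $\delta_h(h_\Lambda)$ the commutators with both indices in $\Lambda$ cancel. Hence (2.10) gives
$$k_\Lambda-h_\Lambda=\sum_{x\in\Lambda}W_x,\qquad W_x=\mathcal I\Big(i\sum_{y\notin\Lambda}[h_y,h_x]\Big).$$
Each $W_x$ is null, and $\|W_x\|_{x,1}\le Ce^{-d_\Lambda(x)^\theta}$ by (2.3). We apply (L1) to $-W_x$ and sum over $x$, using $d_\Lambda(y)\le d_\Lambda(x)+|x-y|$. This gives $k_\Lambda\ge h_\Lambda-C\partial_\mu h_\Lambda$ for some $\mu>0$. ∎

### 4.2 Invertible states

Let Assumption 1.2 hold. We denote the stacked algebra by $\hat{\mathcal A}$ and put $\hat\Omega=\Omega\otimes\Omega'$. Let $p_x\in\hat{\mathcal A}_{\{x\}}$ be the rank-one projections that define the product state, and set
$$n_x=\alpha(1-p_x),\qquad P_\Lambda=\prod_{x\in\Lambda}(1-n_x).$$
By Lemma 2.1, $n$ is a null interaction. Its terms are commuting projections, and $\Sigma n\ge1-|\hat\Omega\rangle\langle\hat\Omega|$. The following lemma turns global inequalities into local ones.

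**Lemma 4.1.** *Let $m$ be a null interaction of the stacked system with $\Sigma m\ge\nu(1-|\hat\Omega\rangle\langle\hat\Omega|)$ for some $\nu\ge0$. There is a function $\rho\ge0$, with $\rho(j)\le C_\mu e^{-\mu j^\theta}$ for every $\mu$, such that $D_\Lambda=\sum_y\rho(d_\Lambda(y))n_y$ satisfies, for all cubes $\Lambda$,*
$$m_\Lambda+D_\Lambda\ge\nu(1-P_\Lambda),\qquad P_\Lambda m_\Lambda P_\Lambda\le D_\Lambda.$$

*Proof.* After applying $\alpha^{-1}$ we may assume that $\alpha$ is the identity. Let $\mathcal C_X:\hat{\mathcal A}\to\hat{\mathcal A}_X$ evaluate the product state outside the finite set $X$. This map is the compression to the subspace $\hat{\mathcal A}_X\hat\Omega$. It is a contraction, preserves null operators, and does not enlarge supports. A null operator $O\in\hat{\mathcal A}_X$ satisfies $OP_X=0$, and hence
$$\pm O\le\|O\|\,n_X.\tag{4.1}$$

Write $m_x=\sum_{r\ge0}m_{x,r}$ with $m_{x,r}=(\mathcal C_{\Lambda_r(x)}-\mathcal C_{\Lambda_{r-1}(x)})m_x$, where $\Lambda_{-1}(x)=\emptyset$. These operators are null, and $M(r)=\sup_x\|m_{x,r}\|\le C_\mu e^{-\mu r^\theta}$ for every $\mu$.

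Call $(x,r)$ *crossing* if $\Lambda_r(x)$ meets both $\Lambda$ and $\Lambda^c$. In that case $d_\Lambda\le2r$ on $\Lambda_r(x)$. With $\rho(j)=2\sum_{r\ge j/2}(2r+1)^dM(r)$ we therefore have
$$\sum_{(x,r)\text{ crossing}}2M(r)\,n_{\Lambda_r(x)}\le D_\Lambda.\tag{4.2}$$

Compressing the hypothesis to $\hat{\mathcal A}_\Lambda\hat\Omega$ gives $\sum_{x,r}\mathcal C_\Lambda(m_{x,r})\ge\nu(1-P_\Lambda)$. If $(x,r)$ is not crossing, then $\mathcal C_\Lambda(m_{x,r})$ equals $m_{x,r}$ for $x\in\Lambda$ and vanishes for $x\notin\Lambda$. So the left side differs from $m_\Lambda$ only by crossing terms, which are controlled by (4.1) and (4.2). This proves the first inequality.

In $P_\Lambda m_\Lambda P_\Lambda$ the non-crossing terms vanish. The others are bounded by $P_\Lambda D_\Lambda P_\Lambda\le D_\Lambda$. ∎

*Step 1: An auxiliary interaction.* Let $\mathcal S=\mathrm{id}\otimes\omega':\hat{\mathcal A}\to\mathcal A$ be the slice map, and let $\bar{\mathcal S}=\frac1{2\pi}\int_0^{2\pi}R_t\circ\mathcal S\,dt$. This map is positive, fixes the neutral elements of $\mathcal A$, and does not enlarge supports. Hence
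$$u_x=\bar{\mathcal S}(n_x)$$
is a nonnegative neutral interaction. It is null because $\omega(u_x)=0$.

We claim that $u$ satisfies (L1). The interaction $(1-p_x)$ and the product state satisfy Assumption 1.3, so Section 4.1 and Lemma 2.1 show that $n$ satisfies (L1) on the stacked system. For null $W\in\mathcal A$ we apply this to $R_{-t}(W)$, act with $R_t\circ\mathcal S$, and average over $t$. This proves the claim.

*Step 2: Use of stability.* We apply Assumption 1.2(b) with $v=u$. The operator $H-\kappa u_\Lambda$ annihilates $\Omega$. The bottom of its spectrum on $\Omega^\perp$ is continuous in $\kappa$ and positive at $\kappa=0$. It cannot vanish for $\kappa\in[0,\kappa_0]$, because then $0$ would be the bottom of the spectrum without being isolated and simple. Letting $\Lambda\uparrow\mathbb Z^d$, we obtain
$$\Sigma k\ge\kappa_0\,\Sigma u.\tag{4.3}$$

Local vectors of the stacked system are finite sums $\sum_j\psi_j\otimes\psi_j'$ with local $\psi_j$ and orthonormal local $\psi_j'$. Hence inequalities such as (4.3) remain true there. We apply Lemma 4.1 to $m=k-\kappa_0u$ with $\nu=0$ and act with $\bar{\mathcal S}$. This gives
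$$k_\Lambda+\sum_y\rho(d_\Lambda(y))\,u_y\ge\kappa_0u_\Lambda.\tag{4.4}$$

*Step 3: Definition of $f$, and (L1) and (L3).* Let $\eta\in(0,1)$. We define $f_z$ as the left side of (4.4) for $\Lambda=\Lambda_L(z)$, divided by $|\Lambda_L|$. For fixed $L$ this is a neutral null interaction with $f_z\ge\kappa_0|\Lambda_L|^{-1}u_z\ge0$. In particular, $f$ satisfies (L1). Moreover, $\bar{\mathcal S}(D_\Lambda)\le C\partial_1f_\Lambda$ for every boundary term $D_\Lambda$ provided by Lemma 4.1.

By (3.1), $\Sigma f=\Sigma k+\eta_L\Sigma u$ with $0\le\eta_L\le C/L$. In view of (4.3) we can fix $L$ so large that
$$\Sigma k\le\Sigma f\le(1+\eta)\Sigma k.\tag{4.5}$$
We apply Lemma 4.1 to $m=(1+\eta)k-f$ with $\nu=0$ and act with $\bar{\mathcal S}$. This gives (L3) with $c=(1+\eta)^{-1}$.

*Step 4: (L2).* Let $u'_x=(\omega\otimes\mathrm{id})(n_x)$, which is a nonnegative null interaction of the second system. Testing $\Sigma n$ on vectors $\Omega\otimes\psi'$ shows that $\Sigma u'\ge1-|\Omega'\rangle\langle\Omega'|$. Together with (4.5) and the gap of $H$, this shows that $m=f+\gamma_0u'$ satisfies the hypothesis of Lemma 4.1 with $\nu=\gamma_0$.

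Let $\psi$ be any vector and write $\langle\cdot\rangle=\langle\psi,\cdot\,\psi\rangle$. Since $m_\Lambda\ge0$, Cauchy–Schwarz and Lemma 4.1 give
$$\begin{aligned}\langle m_\Lambda\rangle&\le\|(1-P_\Lambda)\psi\|\,\|m_\Lambda\psi\|+\langle P_\Lambda m_\Lambda P_\Lambda\rangle^{1/2}\langle m_\Lambda\rangle^{1/2}\\&\le\tfrac12\langle m_\Lambda+D_\Lambda\rangle+\tfrac1{2\gamma_0}\langle m_\Lambda^2\rangle+\tfrac1{2\eta}\langle D_\Lambda\rangle+\tfrac\eta2\langle m_\Lambda\rangle.\end{aligned}$$
Hence $m_\Lambda^2\ge(1-\eta)\gamma_0m_\Lambda-\gamma_0(1+\eta^{-1})D_\Lambda$. As $u'_\Lambda\Omega'=0$, we have $\bar{\mathcal S}(m_\Lambda)=f_\Lambda$ and $\bar{\mathcal S}(m_\Lambda^2)=f_\Lambda^2$. This proves (L2) with $\gamma_1=(1-\eta)\gamma_0$. For small $\eta$ we have $c\gamma_1>\gamma$. ∎

**Remark 4.2.** Assumption 1.2(b) was used only to obtain (4.3). Conversely, (4.3) implies Assumption 1.2(b), by Step 1 of Section 3.4 with $a=0$.

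Consider free fermions with exponentially decaying hopping, Fermi energy in a spectral gap, and Fermi projection $\Pi$. Take for $\omega'$ the quasi-free state of $1-\Pi$, and for $\alpha$ the rotation by $\pi/2$ between the two layers on the range of $1-\Pi$. The product state has one full and one empty layer. Then $\Sigma n$ is bounded by the total number of particles and holes. Hence $\Sigma u\le CH$, which is (4.3).

## 5 The Phase Approximation: Proof of Proposition 3.3

*The ground states.* Fix $z$. Since $a$ has finite support, $G_s=\exp(is\sum_ya(z,y)q_y)$ is a local unitary, and
$$H_{s,z}:=G_s^*H_sG_s=H+\sum_x(h_x^{s,z}-h_x).$$
By (2.3), the sum and its $s$-derivative converge absolutely in norm. The operator $H_{s,z}$ implements the dynamics of $h^{s,z}$.

On the interval where (3.4) holds, the normalized ground state $\xi$ of $H_{s,z}$ can be chosen continuously differentiable with $\xi(0)=\Omega$ and $\langle\xi,\dot\xi\rangle=0$. First-order perturbation theory and (2.11) give
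$$i\dot\xi=-i(H_{s,z}-E_s)^{-1}\big(\dot H_{s,z}-\dot E_s\big)\xi=\sum_xK_x^z(s)\,\xi.$$
The last sum converges in norm. So $\beta_{s,0}^z$ is conjugation by a unitary $U\in\mathcal A$, and $\Omega_s=G_sU\Omega$ up to a phase. Hence $\Omega_s$ is cyclic and $\omega_s\circ T_z=\omega$.

*Part (a).* We have $T_z^{-1}=\beta_{0,s}^z\circ g_z^{-1}$ and $\omega_s\circ g_z=\omega\circ\beta^z_{0,s}$. Both claims follow from (2.7) with $y=z$ and $\lambda=1/16$.

*Part (b).* As in (3.2), $g_z^{-1}g_y(O)=R_{s\,da(y,\cdot,z)}(O)$ for neutral $O$. Therefore
$$\|T_z(O)-g_y(O)\|_{y,4}\le\|\beta^z_{s,0}(O)-O\|_{y,4}+\|R_{s\,da(y,\cdot,z)}(O)-O\|_{y,4}.$$
We bound the first term by (2.7), and the second by (2.4) with $M=\varepsilon|y-z|$.

*Part (c).* In the gauge centered at $x$,
$$g_x^{-1}(k_x^s)=\mathcal F^{s,x}(h_x+s\kappa v_x)-\omega_s\big(g_x(h_x+s\kappa v_x)\big).$$
The terms with $v_x$ are $O(\varepsilon)$, and $\omega_s(g_x(h_x))=\omega(h_x)+O(\varepsilon)$ by part (a).

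By (3.3), $\|h_y^{s,x}-h_y\|_{y,8}\le C\varepsilon\langle y-x\rangle$. If $\tau^{s,x}$ is the dynamics of $h^{s,x}$, then (2.6), (2.3) and Lemma 2.1 yield
$$\|\tau_t^{s,x}(h_x)-\tau_t(h_x)\|_{x,1}\le C\varepsilon|t|e^{C|t|^\theta}.$$
Integrating against $|w|$ gives $\|\mathcal F^{s,x}(h_x)-\mathcal F(h_x)\|_{x,1}\le C\varepsilon$. ∎

## 6 The Lower Bound on the Gap: Proof of Theorem 3.4

In this section *null* refers to $\Omega_s$. We choose $\mu$ so small that it is admissible in (L2), in (L3), and in (L1) with $\lambda=1/16$. We use Proposition 3.3 with $\eta=\mu/2$ and define
$$N_y=T_y(f_y)\ge0,\qquad N=\sum_yN_y.$$

The operators $f_y^{1/2}$ form a neutral interaction, since $\|f_y^{1/2}-(\mathbb E_Xf_y)^{1/2}\|\le\|f_y-\mathbb E_Xf_y\|^{1/2}$. Proposition 3.3(b) and (c) therefore give
$$\|N_y\|_{y,4}+\|N_y^{1/2}\|_{y,4}\le C,\tag{6.1}$$
$$\|T_z(f_y)-N_y\|_{y,1}+\|T_z(k_y)-k_y^s\|_{y,1}\le C\varepsilon e^{\frac\mu2|y-z|^\theta}.\tag{6.2}$$
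All operators in (6.1) and (6.2) are null, because $\omega_s\circ T_z=\omega$ for every $z$.

### 6.1 The density of excitations

Fix $\psi\in\mathcal A_{\rm loc}\Omega_s$, write $\langle\cdot\rangle=\langle\psi,\cdot\,\psi\rangle$, and define
$$e(x)=\sup\big\{|\langle W\rangle|:\ W\text{ null},\ \|W\|_{x,1}\le1\big\}\le\|\psi\|^2.$$

**Lemma 6.1.** *For small $\varepsilon$ we have $\sum_xe(x)\le C\langle N\rangle$.*

*Proof.* Let $W$ be null with $\|W\|_{x,1}\le1$. Then $T_x^{-1}(W)$ annihilates $\Omega$, and its norm $\|\cdot\|_{x,1/16}$ is bounded by Proposition 3.3(a). We apply (L1) to $\pm T_x^{-1}(W)$ and act with $T_x$, which gives
$$\pm W\le C\sum_ye^{-\mu|x-y|^\theta}T_x(f_y).$$
With $\varphi(x)=e^{-\frac\mu2|x|^\theta}$, (6.2) now implies
$$e(x)\le C\sum_y\varphi(x-y)\langle N_y\rangle+C\varepsilon\sum_y\varphi(x-y)\,e(y).$$
For small $\varepsilon$, convolution with $C\varepsilon\varphi$ has norm at most $1/2$ on both $\ell^1$ and $\ell^\infty$. Since $e$ is bounded, iterating the inequality proves the claim. ∎

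The lemma controls the transported boundary terms. We use (6.2), the bound $|y-z|\le\ell+d_{\Lambda_\ell(z)}(y)$, and (3.1) to obtain
$$\frac1{|\Lambda_\ell|}\sum_z\big\langle T_z(\partial_\mu f_{\Lambda_\ell(z)})\big\rangle\le\Big(\frac C\ell+C_\ell\varepsilon\Big)\langle N\rangle.\tag{6.3}$$

### 6.2 Averaging over the base point

**Lemma 6.2.** *For all $\ell\ge1$ and $\psi\in\mathcal A_{\rm loc}\Omega_s$,*
$$\langle H_s-E_s\rangle\ge\big(c-C/\ell-C_\ell\varepsilon\big)\langle N\rangle,\tag{6.4}$$
$$\|N\psi\|^2\ge\big(\gamma_1-C/\ell-C_\ell\varepsilon\big)\langle N\rangle.\tag{6.5}$$

*Proof.* Let $\Lambda=\Lambda_\ell(z)$. We apply $T_z$ to (L3) and use (6.2), which gives
$$\langle k^s_\Lambda\rangle\ge c\langle N_\Lambda\rangle-C\langle T_z(\partial_\mu f_\Lambda)\rangle-C_\ell\varepsilon\sum_{y\in\Lambda}e(y).$$
Now we sum over $z$ and divide by $|\Lambda_\ell|$. By (2.12) for $h^s$, the left side becomes $\langle H_s-E_s\rangle$. Then (6.3) and Lemma 6.1 give (6.4).

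Next, $N_\Lambda^2-T_z(f_\Lambda^2)$ is null, and its norm $\|\cdot\|_{z,1}$ is at most $C_\ell\varepsilon$ by (6.2) and (2.2). Applying $T_z$ to (L2) therefore gives
$$\|N_\Lambda\psi\|^2\ge\gamma_1\langle N_\Lambda\rangle-C\langle T_z(\partial_\mu f_\Lambda)\rangle-C_\ell\varepsilon\,e(z).$$
Let $\vartheta(x)=|\Lambda_\ell(0)\cap\Lambda_\ell(x)|/|\Lambda_\ell|$. Averaging as before, we find
$$\sum_{x,y}\vartheta(x-y)\operatorname{Re}\langle N_x\psi,N_y\psi\rangle\ge\big(\gamma_1-C/\ell-C_\ell\varepsilon\big)\langle N\rangle.\tag{6.6}$$
The sum converges absolutely because $\sum_x\|N_x\psi\|<\infty$.

It remains to replace $\vartheta$ by $1$. We use the identity
$$N_xN_y+N_yN_x=2N_x^{1/2}N_yN_x^{1/2}+\big[N_x^{1/2},[N_x^{1/2},N_y]\big].$$
The first term on the right is nonnegative. The second is null, and its norm $\|\cdot\|_{x,1}$ is at most $Ce^{-|x-y|^\theta}$ by (6.1), (2.2) and (2.3). Since $0\le1-\vartheta(x)\le d|x|/\ell$, it follows that
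$$\sum_{x,y}\big(1-\vartheta(x-y)\big)\operatorname{Re}\langle N_x\psi,N_y\psi\rangle\ge-\frac C\ell\sum_xe(x)\ge-\frac C\ell\langle N\rangle.$$
Adding this to (6.6) proves (6.5). ∎

### 6.3 Conclusion

Recall that $c\gamma_1>\gamma$. We choose first $\ell$ large and then $\varepsilon_0$ small, so that the coefficients $c'$ in (6.4) and $\gamma_1'$ in (6.5) are positive and $c'\gamma_1'\ge\gamma$.

By (6.1) and Section 2.2, $N$ is essentially self-adjoint on $\mathcal A_{\rm loc}\Omega_s$. Hence (6.5) shows that its closure has spectrum in $\{0\}\cup[\gamma_1',\infty)$.

Let $\psi$ lie in the kernel of this closure, and choose $\psi_j\in\mathcal A_{\rm loc}\Omega_s$ with $\psi_j\to\psi$ and $N\psi_j\to0$. The operator $(k_x^s)^2$ is null, so Lemma 6.1 gives $\|k^s_x\psi_j\|^2\le C\langle\psi_j,N\psi_j\rangle\to0$. Thus $k_x^s\psi=0$ for all $x$. By (2.12) for $h^s$, the vector $\psi$ is orthogonal to $(H_s-E_s)\mathcal A_{\rm loc}\Omega_s$. Since $\mathcal A_{\rm loc}\Omega_s$ is a core for $H_s$, we get $\psi\in\ker(H_s-E_s)$, and this kernel equals $\mathbb C\Omega_s$ by (3.4).

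We have shown that $N\ge\gamma_1'(1-|\Omega_s\rangle\langle\Omega_s|)$. Together with (6.4), this gives
$$H_s-E_s\ge\gamma\big(1-|\Omega_s\rangle\langle\Omega_s|\big)$$
on a core of $H_s$. Hence $\operatorname{gap}(s)\ge\gamma$. ∎

## Appendix A: The Linear Light Cone

*Proof of Lemma 2.1.* For homogeneous $O$, the operator $\mathbb E_XO$ is a limit of averages of $(-1)^{|U||O|}UOU^*$ over Weyl and Majorana monomials $U$ supported outside $X$, where $|\cdot|$ denotes the parity. Hence
$$\|O-\mathbb E_XO\|\le\sup\{\|[O,U]_\pm\|:\ U\in\mathcal A_{X^c}\text{ a homogeneous unitary}\}.\tag{A.1}$$

Let $\zeta_n(r)$ be the supremum of the left side of (2.5) over $|t-t'|\le2^n$ and all $x$, $O$, $O'$. Let $O\in\mathcal A_X$ be homogeneous, and let $O'$ be a homogeneous contraction supported at distance greater than $r$ from $X$. We apply (A.1) to $\alpha_{t',t}(O')$, one site of $X$ at a time. For $|t-t'|\le2^n$ this gives
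$$\|[\alpha_{t,t'}(O),O']_\pm\|\le2\|O\|\,\|(1-\mathbb E_{X^c})\alpha_{t',t}(O')\|\le2|X|\,\zeta_n(r)\|O\|.\tag{A.2}$$

Put $\mu_n=\lambda(1+\frac1{n+1})$ and $L_{n+1}=2L_n+\lceil\sqrt{L_n}\rceil$, where $L_0$ is a large integer. Then $L_n\ge2^nL_0$ and $L_{n+1}\le2L_n(1+L_n^{-1/2})$, so $L_n\le C2^n$. We claim that
$$\zeta_n(L_n+r)\le e^{-\mu_nr^\theta},\qquad n,r\in\mathbb N_0.\tag{A.3}$$
For $n=0$ this follows from (2.5).

Assume (A.3) for $n$. Write an evolution over a time at most $2^{n+1}$ as $\alpha'\circ\alpha''$, where each factor covers a time at most $2^n$. For a homogeneous contraction $O\in\mathcal A_{\{x\}}$, we split $\alpha''(O)$ into its conditional expectation on $\Lambda_{L_n}(x)$, labelled $j=0$, the shells of radius $L_n+j$ for $1\le j\le r$, and a remainder. By (A.1) and (A.3), the $j$-th piece has norm at most $Ce^{-\mu_nj^\theta}$, and the remainder has norm at most $e^{-\mu_nr^\theta}$. We apply (A.2) to each piece and use $j^\theta+(r-j)^\theta\ge r^\theta$. This gives
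$$\zeta_{n+1}(2L_n+r)\le C(L_n+r)^{d+1}e^{-\mu_nr^\theta},$$
where $C$ depends only on $\lambda$ and $d$.

If $r\ge\sqrt{L_n}$, then $L_n\le r^2$ and $\mu_n-\mu_{n+1}\ge\lambda(2+2\log_2r)^{-2}$. For $L_0$ large enough, independently of $n$, the right side is therefore at most $e^{-\mu_{n+1}r^\theta}$. This proves (A.3) for $n+1$.

Finally, let $n\ge0$ be minimal with $2^n\ge|t-t'|$, so that $L_n\le C(1+|t-t'|)$. For $O\in\mathcal A_{\Lambda_j(x)}$, we apply (A.1)–(A.3) to the even and odd parts and obtain
$$\|\alpha_{t,t'}(O)\|_{x,\lambda}\le C(1+j)^de^{\lambda(j+L_n)^\theta}\|O\|.$$
For general $O$ we sum this bound over the shells, using (2.1) with index $2\lambda$. ∎
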